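\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\begin{document}

\title[Charge $2$ Monopole]{The Charge $2$ Monopole from the End Points of the Nahm Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braden and Enolski evaluated the ADHMN integrals for the general charge $2$ $su(2)$ Euclidean monopole by a long calculation with theta functions. We give a short proof of their result, which uses no theta functions and never constructs the zero modes. The Higgs and gauge fields are expressed through two explicit $2\times2$ matrices.
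\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short derivation of the exact fields of the charge two $su(2)$ Euclidean monopole. In the ADHMN construction these fields are integrals of bilinears in the two zero modes of a $4\times4$ differential equation on $(-1,1)$. The main result of Braden and Enolski \cite[Theorems 11.2, 11.3]{BE19} is a closed evaluation of the Gram and Higgs integrals, at a generic point of space, in terms of the four roots $\zeta_j$ of a quartic and four elliptic integrals $\mu_j$. We prove such an evaluation in terms of the same quantities and for every basis of zero modes, theirs included. The gauge field comes with it.

The argument owes the following to earlier work.
\begin{enumerate}[(i)]
\item Nahm \cite{Nahm83} saw that the eigenvectors of the Lax pair solve the adjoint Weyl equation.
\item Panagopoulos \cite{Pan83} saw that the ADHMN integrands are total derivatives. Proposition \ref{boundary} is a variant of his formulae, in which the $2\times2$ Lax matrix replaces his $4\times4$ matrix.
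\item In Hitchin's twistor description \cite{Hit82,Hit83} (see also \cite{Hur85}) the sections of the monopole bundle over a twistor line amount to pairs of polynomials that match on the spectral curve. Proposition \ref{matching} is the ADHMN counterpart of this, and reading off the fields at $\zeta=0,\infty$ is Ward's procedure \cite{Ward77}. Matching polynomials are used to solve Nahm's equations in \cite{BCQ22}.
\item Braden and Enolski \cite{BE19} found that the factors $e^{2\mu_j}$ relate the two ends of the interval, and wrote down the two linear conditions that select the zero modes.
\end{enumerate}

\subsection{Earlier Approaches}
Ward \cite{Ward81} found the axially symmetric solution by the Atiyah--Ward ansatz. Separated monopoles were then treated by that ansatz \cite{CG81} and by B\"acklund transformations \cite{FHP82}, and their spectral curve was determined by Hurtubise \cite{Hur83}. Within Nahm's construction, Brown, Panagopoulos and Prasad \cite{BPP82} obtained the Higgs field on part of the line joining the monopoles.

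The general solution of \cite{BE19} implements the scheme of \cite{BE18}, and is the only derivation of it known to us. A fundamental matrix for the adjoint equation is built from the Baker--Akhiezer function of Ercolani and Sinha \cite{ES89}. This matrix is inverted by means of trisecant identities, the inverse is expanded to third order at the end points, and the result is inserted in the formulae of Panagopoulos.

\subsection{Overview and Principal Results}
We need none of these steps, because only the leading coefficients of a zero mode at $z=\pm1$ matter. These form two quadratic polynomials $q_\pm(\zeta)$, and the proof rests on two facts about them. Section \ref{secends} shows that $q_+(\zeta_j)=e^{2\mu_j}q_-(\zeta_j)$. Section \ref{secintegrals} shows that the ADHMN integrals are bilinear in $q_\pm$ and their spatial derivatives. Lagrange interpolation then gives the main result, Theorem \ref{main}. The Higgs field, for instance, is
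\[
\Phi=\frac{\imath}{2}\left[X^{-1}(\sigma_3+\partial_3)X+Y^{-1}(\sigma_3-\partial_3)Y\right],
\]
where the entries of the $2\times2$ matrices $X$ and $Y$ are sums over the four roots.

Section \ref{secaxis} is an illustration, in which we recover from \cite{BE19} the Higgs field on the $x_2$ axis and the energy density at the origin. The one calculation with elliptic functions is in Appendix \ref{appmult}, and Appendix \ref{appnotation} translates our notation into that of \cite{BE19}. We quote only the ADHMN theorem and the method of Frobenius.

\section{Background}

\subsection{The ADHMN construction}
Fix $0\le k<1$, put $k'=\sqrt{1-k^2}$, and let $K$, $E$ be the complete elliptic integrals of modulus $k$. The charge $2$ Nahm data are $T_j=f_j\sigma_j/2\imath$, where
\[
f_1=K\frac{\dn Kz}{\cn Kz},\qquad f_2=Kk'\frac{\sn Kz}{\cn Kz},\qquad f_3=\frac{Kk'}{\cn Kz},\qquad -1<z<1 .
\]
A dot denotes $d/dz$. We have $\dot f_1=f_2f_3$ (and cyclic), $f_1,f_3$ are even, $f_2$ is odd, and
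\[
f_1^2-f_2^2=K^2,\qquad f_3^2-f_2^2=K^2k'^2,\qquad f_j(1-\xi)=\xi^{-1}+O(\xi).
\]
For $\bx\in\mathbb R^3$ put $x_\pm=x_1\pm\imath x_2$ and $N_j=x_j-\frac12f_j\sigma_j$. The Weyl equation for $v(z)\in\mathbb C^2\otimes\mathbb C^2$ is
\begin{equation}\label{weyl}
\dot v=\mathcal Nv,\qquad
\mathcal N=\sum_j\sigma_j\otimes N_j=\begin{pmatrix}N_3&N_1-\imath N_2\\N_1+\imath N_2&-N_3\end{pmatrix}=\mathcal N^\dagger .
\end{equation}
A \emph{zero mode} is a square integrable solution. Integrals without limits are over $z\in(-1,1)$.

\begin{theorem}[ADHMN \cite{Nahm82,Hit83}]
For each $\bx$ the zero modes form a two-dimensional space. If $\bv=(v_1,v_2)$ is a basis depending smoothly on $\bx$ and $G=\int\bv^\dagger\bv$, then
\begin{equation}\label{adhmn}
\Phi=\imath\,G^{-1}\!\int z\,\bv^\dagger\bv,\qquad A_j=G^{-1}\!\int\bv^\dagger\partial_j\bv
\end{equation}
is a charge $2$ solution of the Bogomolny equation $D_i\Phi=\frac12\epsilon_{ijl}F_{jl}$. Up to Euclidean motions and gauge transformations, every charge $2$ monopole arises in this way.
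\end{theorem}

A change of basis is a complex gauge transformation. The orthonormal basis $\bv G^{-1/2}$ gives a unitary gauge.

\subsection{The Lax pair and the spectral curve}
For $\zeta\in\mathbb C$ put
\[
s=\begin{pmatrix}1\\ \zeta\end{pmatrix},\qquad t=(-\zeta,1),\qquad
\by=\bigl(1-\zeta^2,\ \imath(1+\zeta^2),\ -2\zeta\bigr),
\]
so that $\by\cdot\by=0$ and $\by\cdot\bs=2st$. The Lax matrices are
\[
L=\sum_jy_jN_j=\by\cdot\bx-\Lambda,\qquad M=N_3+\zeta(N_1-\imath N_2)=x_3+\zeta x_--\Gamma,
\]
where, with $g_\pm=f_1\pm f_2$,
\[
\Lambda=\frac12\begin{pmatrix}-2\zeta f_3&g_+-\zeta^2g_-\\ g_--\zeta^2g_+&2\zeta f_3\end{pmatrix},\qquad
\Gamma=\frac12\begin{pmatrix}f_3&\zeta g_-\\ \zeta g_+&-f_3\end{pmatrix}.
\]
The equations for the $f_j$ say that $\dot\Lambda=[\Gamma,\Lambda]$, that is, $\dot L=[L,M]$. Their poles and parities give
\begin{equation}\label{polesym}
\Lambda(1-\xi)=\frac{st}{\xi}+O(\xi),\qquad \Lambda(-z)=-\sigma_2\Lambda(z)\sigma_2,\qquad \Gamma(-z)=-\sigma_2\Gamma(z)\sigma_2 .
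\end{equation}
Write $w\in\mathbb C^2\otimes\mathbb C^2$ in the blocks of \eqref{weyl} as $w=(a,b)^T$, and put $\varphi=(t\otimes1)w=b-\zeta a$. Multiplying out, we find for any functions $w$ and $\psi$ of $z$ that
\begin{align}
(t\otimes1)(\dot w-\mathcal Nw)&=\dot\varphi+M\varphi-La,\label{split1}\\
\Bigl(\frac d{dz}+\mathcal N\Bigr)(s\otimes\psi)&=\begin{pmatrix}\dot\psi+M\psi\\ \zeta(\dot\psi+M\psi)+L\psi\end{pmatrix}.\label{split2}
\end{align}

The matrix $\Lambda^2$ is the scalar $r(\zeta)=\frac14K^2\bigl(\zeta^4-2(k^2-k'^2)\zeta^2+1\bigr)$, and the affine spectral curve is $\mathcal C:\eta^2=r(\zeta)$. On it we take
\[
\gamma=-\frac{K^2\zeta^2+2KE-K^2}{4\eta}\,d\zeta,\qquad P_0=(k-\imath k',0).
\]
For $k=0$ the curve has two components. Both contain $P_0$, and each is treated separately. A point $\bx$ determines the quartic
\[
p(\zeta)=\det L=(\by\cdot\bx)^2-r(\zeta).
\]
Its constant term is $p_0=x_+^2-K^2/4$ and its leading coefficient is $\bar p_0$. For each root $\zeta_j$ of $p$ we put $\eta_j=\by(\zeta_j)\cdot\bx$ and
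\begin{equation}\label{defmu}
\mu_j=\int_{P_0}^{(\zeta_j,\eta_j)}\gamma\;-x_3-\zeta_jx_-,\qquad m_j=e^{2\mu_j}.
\end{equation}
Lemma \ref{multiplier} below shows that $m_j$ does not depend on the path.

\section{The Behaviour at $z=\pm1$ and Monodromy}\label{secends}

Call a function $w(z)$ \emph{admissible} if
\begin{equation}\label{admissible}
w(1-\xi)=\xi^{1/2}\bigl(w_++O(\xi)\bigr),\qquad (1\otimes\sigma_2)\,w(\xi-1)=\xi^{1/2}\bigl(w_-+O(\xi)\bigr)
\end{equation}
with $w_\pm$ symmetric tensors. We encode these tensors in the \emph{end polynomials}
\[
q_\pm(\zeta)=(t\otimes t)w_\pm=(w_\pm)_{22}-2\zeta(w_\pm)_{12}+\zeta^2(w_\pm)_{11}.
\]

\begin{lemma}\label{frobenius}
Every zero mode is admissible and is determined by either of its end polynomials. If the end polynomials of a family of zero modes are smooth in $\bx$, then so is the family, and \eqref{admissible} may be differentiated in $\bx$.
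\end{lemma}

\begin{proof}
With $z=1-\xi$, equation \eqref{weyl} reads $\xi\,dv/d\xi=\bigl(\frac12\sum_j\sigma_j\otimes\sigma_j+O(\xi)\bigr)v$. The coefficient is holomorphic near $\xi=0$ and polynomial in $\bx$. Its leading term equals $\frac12$ on symmetric tensors and $-\frac32$ on antisymmetric ones. No eigenvalue exceeds $\frac12$, so each symmetric $v_+$ starts a unique convergent Frobenius solution $\xi^{1/2}(v_++\cdots)$, which depends analytically on $v_+$ and $\bx$.

This gives three independent solutions. The Wronskian is constant, since $\Tr\mathcal N=0$. Hence any solution outside their span grows at least like $\xi^{-3/2}$, and is not square integrable. The same argument applies at $z=-1$, because $(1\otimes\sigma_2)v(-z)$ solves \eqref{weyl} at $-\bx$.
\end{proof}

The two ends are connected by the eigenvectors of $\Lambda$. We prove in Appendix \ref{appmult}:

\begin{lemma}\label{multiplier}
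For $P=(\zeta,\eta)\in\mathcal C$ there is a non-zero row vector $u(z)$, unique up to scale, with $\dot u=-u\Gamma$ and $u\Lambda=\eta u$. It satisfies
\[
u(1-\xi)=\xi^{-1/2}\bigl(c_+t+O(\xi)\bigr),\qquad u(\xi-1)\sigma_2=\xi^{-1/2}\bigl(c_-t+O(\xi)\bigr),
\]
where $c_\pm\ne0$ and $c_-/c_+=\exp\bigl(2\int_{P_0}^P\gamma\bigr)$. This ratio is $1$ at $\zeta=\pm k-\imath k'$ and $-1$ at $\zeta=\pm k+\imath k'$.
\end{lemma}

\begin{proposition}\label{matching}
The end polynomials of a zero mode satisfy $q_+(\zeta_j)=m_j\,q_-(\zeta_j)$ at each root of $p$.
\end{proposition}

\begin{proof}
Take $u$ at $(\zeta_j,\eta_j)$ and put $U=e^{(x_3+\zeta_jx_-)z}u$, so that $\dot U=UM$ and $UL=0$. By \eqref{split1} a zero mode has $\dot\varphi=La-M\varphi$, so $U\varphi$ is constant. Its limits at $z=1$ and $z=-1$ are
\[
e^{x_3+\zeta_jx_-}c_+q_+(\zeta_j)\qquad\text{and}\qquad e^{-x_3-\zeta_jx_-}c_-q_-(\zeta_j).
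\]
Equating them gives the result.
\end{proof}

\section{The Integrals}\label{secintegrals}

For a basis $\bv$ of zero modes, let $Q(\zeta)$ be the $2\times2$ matrix whose columns are the pairs $(q_+,q_-)^T$ belonging to $v_1$ and $v_2$. For a polynomial of degree at most two, scalar or matrix, put $Q^*(\zeta)=\zeta^2Q(-1/\bar\zeta)^\dagger$. In particular $q_\pm^*=w_\pm^\dagger(s\otimes s)$.

\begin{proposition}\label{boundary}
If $p(\zeta)\ne0$, then
\begin{equation}\label{gramQ}
\int\bv^\dagger\bv=\frac{Q^*Q}{p}.
\end{equation}
If moreover $Q$ is smooth in $\bx$, and $\bn\in\mathbb C^3$, $c\in\mathbb C$ satisfy $t(\bn\cdot\bs+c)=0$ at this $\zeta$, then
\begin{equation}\label{higgsQ}
\int\bv^\dagger(\bn\cdot\nabla+cz)\bv=\frac{Q^*(\bn\cdot\nabla+c\,\sigma_3)Q}{p}.
\end{equation}
\end{proposition}

\begin{proof}
Let $v$ be a zero mode with end polynomials $q_\pm$. Let $w=(a,b)^T$ be an admissible function, with end polynomials $\tilde q_\pm$, such that
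\begin{equation}\label{half}
(t\otimes1)(\dot w-\mathcal Nw)=0 .
\end{equation}
Put $\psi=L^{-1}\varphi$, where $\varphi=b-\zeta a$. The Lax equation and \eqref{split1} give $L(\dot\psi+M\psi)=\dot\varphi+M\varphi=La$. Thus $\dot\psi+M\psi=a$, and \eqref{split2} gives $w=(d/dz+\mathcal N)(s\otimes\psi)$. Since $\dot v^\dagger=v^\dagger\mathcal N$, it follows that
\[
v^\dagger w=\frac d{dz}\bigl[v^\dagger(s\otimes\psi)\bigr].
\]
Now $L^{-1}=(\by\cdot\bx+\Lambda)/p$, so by \eqref{polesym}
\[
\psi(1-\xi)=\xi^{-1/2}\Bigl(\frac{\tilde q_+}{p}\,s+O(\xi)\Bigr),\qquad
\sigma_2\psi(\xi-1)=\xi^{-1/2}\Bigl(-\frac{\tilde q_-}{p}\,s+O(\xi)\Bigr).
\]
Therefore $\int v^\dagger w=(q_+^*\tilde q_++q_-^*\tilde q_-)/p$.

Taking $w=v_1,v_2$ gives \eqref{gramQ}. For \eqref{higgsQ} take $w=(\bn\cdot\nabla+cz)v_i$. Differentiating \eqref{weyl} gives $\dot w-\mathcal Nw=\bigl((\bn\cdot\bs+c)\otimes1\bigr)v_i$, so \eqref{half} holds. By Lemma \ref{frobenius}, $w$ is admissible, and its end polynomials form the $i$-th column of $(\bn\cdot\nabla+c\,\sigma_3)Q$.
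\end{proof}

\section{Formulae for the Higgs Field, Gauge Field and Energy Density}

Call $\bx$ \emph{generic} if $p_0\ne0$ and the four roots of $p$ are distinct. The formulae of \cite{BE19} are subject to the same restrictions. The remaining points form a proper algebraic subset of $\mathbb R^3$, since $(x_1,0,0)$ is generic for $x_1>K/2$. Gauge invariant quantities are determined there by continuity.

\begin{theorem}\label{main}
At a generic point the $m_j$ are not all equal. Near such a point let $C$ be a smooth $4\times2$ matrix of rank two whose rows $C_j$ satisfy
\begin{equation}\label{constraint}
\sum_{j=1}^4C_j=0,\qquad \sum_{j=1}^4m_jC_j=0,
\end{equation}
and define the $2\times2$ matrices
\[
X=\sum_{j=1}^4\frac1{\zeta_j}\begin{pmatrix}m_j\\1\end{pmatrix}C_j,\qquad
Y=\sum_{j=1}^4\zeta_j\begin{pmatrix}m_j\\1\end{pmatrix}C_j .
\]
There is a smooth basis $\bv$ of zero modes with
\begin{equation}\label{lagrange}
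Q(\zeta)=\sum_{j=1}^4\frac{p(\zeta)}{\zeta-\zeta_j}\begin{pmatrix}m_j\\1\end{pmatrix}C_j ,
\end{equation}
and every smooth basis arises from exactly one $C$. The Gram and Higgs integrals are
\begin{align}
\int\bv^\dagger\bv&=-p_0\,Y^\dagger X,\label{gram}\\
\int z\,\bv^\dagger\bv&=-\tfrac12\left[p_0\,Y^\dagger(\sigma_3+\partial_3)X+\bar p_0\,X^\dagger(\sigma_3-\partial_3)Y\right].\label{higgs}
\end{align}
The matrices $X$, $Y$ are invertible, and the fields are given by
\begin{equation}\label{fields}
\begin{aligned}
A_3-\imath\Phi&=X^{-1}(\partial_3+\sigma_3)X,&\qquad A_1+\imath A_2&=X^{-1}(\partial_1+\imath\partial_2)X,\\
A_3+\imath\Phi&=Y^{-1}(\partial_3-\sigma_3)Y,&\qquad A_1-\imath A_2&=Y^{-1}(\partial_1-\imath\partial_2)Y.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
By Lagrange interpolation, a polynomial $q$ of degree at most three equals $\sum_jc_j\,p(\zeta)/(\zeta-\zeta_j)$ with $c_j=q(\zeta_j)/p'(\zeta_j)$. Its degree is at most two exactly when $\sum_jc_j=0$.

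Assign to a zero mode the vector $(c_j)$ of $q_-$. By Proposition \ref{matching} the vector of $q_+$ is $(m_jc_j)$. With Lemma \ref{frobenius} we obtain an injective linear map from the zero modes to the solutions of $\sum c_j=\sum m_jc_j=0$. If the $m_j$ were all equal, the rows of $Q$ would be proportional, whereas $Q^*Q=pG$ with $G$ invertible. So the solution space has dimension two and the map is bijective. This proves the assertions up to \eqref{lagrange}, with smoothness supplied by Lemma \ref{frobenius}.

By \eqref{lagrange} and \eqref{constraint}, the constant term of $Q$ is $-p_0X$ and the coefficient of $\zeta^2$ is $\bar p_0Y$. Hence $Q^*(0)=p_0Y^\dagger$. Apply Proposition \ref{boundary} at $\zeta=0$, where $t=(0,1)$. Equation \eqref{gramQ} is then \eqref{gram}, which shows that $X$ and $Y$ are invertible. The vector $t$ annihilates $\sigma_3+1$ and $\sigma_1+\imath\sigma_2$, while $\partial_3$ and $\partial_1+\imath\partial_2$ annihilate $p_0$. So \eqref{higgsQ} gives
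\begin{align*}
\int\bv^\dagger(\partial_3+z)\bv&=-p_0Y^\dagger(\partial_3+\sigma_3)X,\\
\int\bv^\dagger(\partial_1+\imath\partial_2)\bv&=-p_0Y^\dagger(\partial_1+\imath\partial_2)X.
\end{align*}
Since $G$ is Hermitian, we also have $G=-\bar p_0X^\dagger Y$. Subtracting the adjoints of the two equations from $\partial_3G$ and $(\partial_1-\imath\partial_2)G$ respectively leaves
\begin{align*}
\int\bv^\dagger(\partial_3-z)\bv&=-\bar p_0X^\dagger(\partial_3-\sigma_3)Y,\\
\int\bv^\dagger(\partial_1-\imath\partial_2)\bv&=-\bar p_0X^\dagger(\partial_1-\imath\partial_2)Y.
\end{align*}
Half the difference of the two equations containing $z$ is \eqref{higgs}. Multiplying all four equations by $G^{-1}$ and using \eqref{adhmn} gives \eqref{fields}.
\end{proof}

Everything in the theorem is explicit. If the roots are labelled so that $m_1\ne m_3$, we may take, as in \cite[\S9]{BE19},
\[
C^T=\begin{pmatrix}m_2-m_3&m_3-m_1&m_1-m_2&0\\ m_3-m_4&0&m_4-m_1&m_1-m_3\end{pmatrix}.
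\]
The derivatives are algebraic, since $p(\zeta_j)=0$ and \eqref{defmu} give
\begin{equation}\label{derivs}
\begin{aligned}
d\zeta_j&=-2\eta_j\,\frac{\by(\zeta_j)\cdot d\bx}{p'(\zeta_j)},\\
d\mu_j&=\frac{K^2\zeta_j^2+2KE-K^2}{2}\,\frac{\by(\zeta_j)\cdot d\bx}{p'(\zeta_j)}-d(x_3+\zeta_jx_-).
\end{aligned}
\end{equation}
Thus $H^2=-\frac12\Tr\Phi^2$ and the energy density $\mathcal E=\nabla^2H^2$ of \cite{Ward81} are rational functions of $\bx$, the $\zeta_j$ and the $m_j$.

\section{An Example: the $x_2$ axis}\label{secaxis}

Let $0<k<1$ and $\bx=(0,x,0)$. Put $R=\sqrt{K^2+4x^2}$, $S=\sqrt{K^2k'^2+4x^2}$ and
\[
\ell_\pm=R(1-\zeta^2)\mp2\imath S\zeta,\qquad \lambda(x)=\int_0^x\frac{KE+4x^2}{RS}\,dx .
\]
Then $p=-\frac14\ell_+\ell_-$ and $\ell_\pm^*=-\ell_\mp$.

At the roots $\zeta=(\pm Kk-\imath S)/R$ of $\ell_+$ we have $y_2/p'=1/(RS)$. So \eqref{derivs} gives
\[
\frac{d\mu}{dx}=\frac{K^2\zeta^2+2KE-K^2+4x^2(1+\zeta^2)}{2RS}+\imath\zeta=\frac{2KE+8x^2-R\,\ell_+(\zeta)}{2RS}=\lambda' .
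\]
For the roots of $\ell_-$, replace $S$ by $-S$. The values at $x=0$ are given by Lemma \ref{multiplier}. Hence $m_j=e^{2\lambda}$ at the roots of $\ell_+$, and $m_j=-e^{-2\lambda}$ at the roots of $\ell_-$. The matching conditions are therefore solved by
\[
Q=\frac12\begin{pmatrix}\cos\chi&\sin\chi\\ \sin\chi&-\cos\chi\end{pmatrix}\diag(\ell_-,\ell_+),\qquad \tan\chi=e^{-2\lambda}.
\]
Since $Q^*Q=p$, this basis is orthonormal.

At $\zeta=\imath$ we have $t(\sigma_2+1)=0$ and $\ell_\pm=2(R\pm S)$. With $\kappa=(R+S)/(R-S)$, equation \eqref{higgsQ} becomes
\[
A_2-\imath\Phi=Q^{-1}(\partial_2+\sigma_3)Q=
\begin{pmatrix}F&\kappa(1-\lambda')\sech2\lambda\\ \kappa^{-1}(1+\lambda')\sech2\lambda&-F\end{pmatrix},
\]
where $F=\tanh2\lambda-4x/(RS)$. The Hermitian and skew-Hermitian parts give $\Phi=\imath(F\sigma_3+B\sigma_1)$ and $A_2=\imath\alpha\sigma_2$, with
\[
B=\frac{(1+k'^2)K-2E}{Kk^2\cosh2\lambda},\qquad \alpha=\frac{2RS-(R^2+S^2)\lambda'}{K^2k^2\cosh2\lambda}.
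\]
Thus $H^2=F^2+B^2$. This is the formula of \cite[\S10]{BE19}, and at $x=0$ it is the value found in \cite{BPP82}.

Multiplication by $\sigma_2\otimes\sigma_2$ is a symmetry of the monopole covering the half turn about the $x_2$ axis. It sends $q_+(\zeta)$ to $-\zeta^2q_+(-1/\zeta)$, so it fixes $\ell_\pm$ and hence every zero mode on the axis. It follows that $D_1\Phi=D_3\Phi=0$ there. The Bogomolny equation and the Bianchi identity give $\sum_jD_jD_j\Phi=0$, so on the axis
\[
\mathcal E=-\Tr(D_2\Phi)^2=2(F'+2\alpha B)^2+2(B'-2\alpha F)^2 .
\]
At $x=0$ we have $F=B'=0$ and $\lambda'=E/(Kk')$, and so
\[
\mathcal E(0)=\frac{8}{k'^2K^4}\left[2-KE+\frac{\bigl((1+k'^2)K-2E\bigr)\bigl((1+k'^2)E-2k'^2K\bigr)}{k^4}\right]^2 .
\]
On expanding the product, this is \cite[Proposition 11.5]{BE19}.

\appendix

\section{Proof of Lemma \ref{multiplier}}\label{appmult}

We differentiate the ratio $c_-/c_+$ along the curve. This is the familiar way of finding a quasi-momentum in finite-gap theory.

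\subsection{The end points}
If $\dot u=-u\Gamma$, then $u\Lambda-\eta u$ satisfies the same equation, because $\dot\Lambda=[\Gamma,\Lambda]$. So $u\Lambda=\eta u$ need only be imposed at $z=0$. The matrix $\Lambda(0)$ is traceless and non-zero, so its $\eta$-eigenvectors form a line. Thus $u$ exists, is unique up to scale, and may be chosen locally holomorphic in $P$.

Near $z=1$ we have $\Lambda_{12}=\xi^{-1}+O(\xi)$ and $g_-=O(\xi)$. The second components of the two equations for $u$ give $u=u_2\,(\rho,1)$ with
\begin{equation}\label{rho}
\rho=\frac{\eta-\zeta f_3}{\Lambda_{12}}=-\zeta+\eta\xi+O(\xi^2),\qquad
\frac{\dot u_2}{u_2}=\frac{f_3-\zeta g_-\rho}2=\frac1{2\xi}+O(\xi).
\end{equation}
Hence $u_2=c_+\xi^{-1/2}(1+O(\xi^2))$ with $c_+\ne0$. Here $c_+$ and all the remainders are holomorphic in $P$. By \eqref{polesym}, $\hat u(z)=u(-z)\sigma_2$ solves the system at $(\zeta,-\eta)$. This gives the expansion at $z=-1$, and shows that $c_-/c_+$ is holomorphic on $\mathcal C$.

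At $\zeta=\pm k-\imath k'$ we have $\eta=0$ and $\rho(0)=-2k'/(\zeta^{-1}-\zeta)=\imath$. As $(\imath,1)\sigma_2=(\imath,1)$, it follows that $\hat u=u$ and $c_-=c_+$. At $\zeta=\pm k+\imath k'$ we have $\rho(0)=-\imath$, so $\hat u=-u$ and $c_-=-c_+$. It remains to show that $d\log(c_-/c_+)=2\gamma$.

\subsection{The variation along the curve}
Let $\eta\ne0$, write $\delta$ for $d/d\zeta$ along $\mathcal C$, and let $\Pi=(\eta+\Lambda)/2\eta$ be the rank one projector with $u\Pi=u$. Define the scalar $h(z)$ by $(\delta u)\Pi=hu$. Differentiating this in $z$, and using $\dot u=-u\Gamma$ and $\dot\Pi=[\Gamma,\Pi]$, gives $\dot h\,u=-u(\delta\Gamma)\Pi$. Therefore
\begin{equation}\label{hdot}
\dot h=-\Tr(\Pi\,\delta\Gamma)=-\frac{f_1^2+f_2^2-K^2\zeta^2}{4\eta}=-\frac{2f_2^2+K^2-K^2\zeta^2}{4\eta}.
\end{equation}

Near $z=1$ the second component of $(\delta u)\Pi=hu$ reads $h=\delta\log u_2+\Lambda_{12}\,\delta\rho/2\eta$. The function $h(-z)$ is obtained in the same way from $\hat u$ and $-\eta$. So \eqref{rho} gives
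\begin{align*}
h(1-\xi)&=\delta\log c_+-\frac1{2\eta\xi}+\frac{\delta\eta}{2\eta}+O(\xi),\\
h(\xi-1)&=\delta\log c_-+\frac1{2\eta\xi}+\frac{\delta\eta}{2\eta}+O(\xi).
\end{align*}
Finally, $\frac d{dz}(f_1f_2/f_3)=f_2^2+K^2\dn^2Kz$ and $\int K^2\dn^2Kz\,dz=2KE$. Hence
\[
\int_{\xi-1}^{1-\xi}f_2^2\,dz=\frac2\xi-2KE+O(\xi).
\]
Integrate \eqref{hdot} from $\xi-1$ to $1-\xi$. The terms in $1/\xi$ cancel, and letting $\xi\to0$ leaves
\[
\delta\log\frac{c_-}{c_+}=-\frac{K^2\zeta^2+2KE-K^2}{2\eta}.
\]
Thus $d\log(c_-/c_+)=2\gamma$, and the lemma is proved.\qed

\section{Comparison of Notation}\label{appnotation}

Nothing in this appendix is used in the proofs. Our Nahm data, Weyl equation and coordinates $\bx$ are those of \cite{BE19}, and our $(\zeta,\eta)$ is $\imath$ times theirs. Under this substitution $\mathcal C$ is their curve, $p=0$ is their Atiyah--Ward equation, and $\gamma$ is their $\gamma_\infty$.

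Their base point becomes $\zeta=-k+\imath k'$, and their $\mu_j$ contains the additive constant $\imath\pi/4$. By Lemma \ref{multiplier}, our $m_j$ is therefore $\imath$ times their $e^{2\mu_j}$. The conditions \eqref{constraint} are the ones satisfied by their matrix $\bar\mu$.

Their basis of zero modes is $\mathcal V\mu$. Its end polynomials may be read from \cite[Theorem 8.1]{BE19}. It corresponds to the matrix $C$ for which $-m_jC_j$ is the row of $\mu$ labelled by the antipodal root $-1/\bar\zeta_j$. For this $C$, equations \eqref{gram} and \eqref{higgs} are shorter expressions for the two matrices evaluated in their Theorems 11.2 and 11.3.

\end{document}
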